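# Time reversal for radiative transport in one crossing time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta showed that, in a weakly scattering medium, the initial state of the radiative transport equation can be recovered from the outflow by a time-reversal Neumann series, and that the equation is exactly controllable from the boundary. We derive both results from one integration along rays and the identities $W^{-1}W=WW^{-1}=I$ for the evolution $W$ in the whole space. The proof works under a weaker hypothesis, in one crossing time, and with explicit constants. One estimate in Acosta's paper is false as printed. We give a counterexample and prove the sharp replacement.

## 1. Setting and results

### 1.1 Setting

The assumptions are those of [1]. Let $\Omega\subset\mathbb R^n$ be a bounded convex open set with smooth boundary, outer normal $\nu$ and diameter $l$. Let $\mathbb S$ be the unit sphere. The equation is
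$$
c^{-1}\partial_tu+\theta\cdot\nabla u+Lu=0\quad\text{in }(0,\tau)\times\Omega\times\mathbb S,
$$
where
$$
L=\mu_a+\mu_s(I-K),\qquad Kf(x,\theta)=\int_{\mathbb S}\kappa(x,\theta,\theta')f(x,\theta')\,d\theta'.
$$
The coefficients are measurable, with $0\le\mu_a(x)\le\bar\mu_a$ and $0\le\mu_s(x)\le\bar\mu_s$. The kernel $\kappa\ge0$ satisfies $\int\kappa\,d\theta'=1$ and $\kappa(x,\theta,\theta')=\kappa(x,-\theta',-\theta)$. Hence also $\int\kappa\,d\theta=1$.

Put
$$
a=l\bar\mu_a,\qquad s=l\bar\mu_s,\qquad m=a+2s .
$$
We rescale $x$ and $t$ so that $c=l=1$. Time is then measured in units of the crossing time $T=l/c$. Undoing the scaling changes the constants below only by powers of $T$.

Let $\Gamma_\pm=\{(y,\theta)\in\partial\Omega\times\mathbb S:\pm\nu\cdot\theta>0\}$, and set
$$
V^0=L^2(\Omega\times\mathbb S),\qquad
\mathbb T_\pm=L^2(\Gamma_\pm,|\nu\cdot\theta|\,dy\,d\theta),\qquad
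Y_\pm=L^2(0,\tau;\mathbb T_\pm).
$$
Unmarked norms are $L^2$ norms or the corresponding operator norms. The space $V^1$ is the completion of $C^1(\overline\Omega\times\mathbb S)$ for
$$
\|v\|_{V^1}^2=\|v\|^2+\|\theta\cdot\nabla v\|^2+\|\gamma_+v\|^2+\|\gamma_-v\|^2,
$$
where $\gamma_\pm v\in\mathbb T_\pm$ are the traces. Let $V^1_-=\ker\gamma_-$.

A *ray* is a path $t\mapsto(z+t\theta,\theta)$. *Solution* means mild solution in the usual sense. This is a function $u\in C([0,\tau];V^0)$ that is absolutely continuous, with derivative $-Lu$, along the part of almost every ray lying in $\Omega$. Its values at the ends of these segments are its initial state, final state, inflow and outflow.

A solution is determined by its initial state and inflow. Indeed, if both vanish, then $\|u(t)\|\le\|L\|\int_0^t\|u(r)\|\,dr$, and Gronwall's lemma gives $u=0$. In the same way, a solution is determined by its final state and outflow. Existence is part of Step 2 below.

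We study three operators.

- **Measurement.** $\Lambda u_0\in Y_+$ is the outflow of the solution with initial state $u_0$ and zero inflow.
- **Time reversal.** $Gh\in V^0$ is the initial state of the solution with outflow $h$ and zero final state. This is the operator defined at the end of [1, §5].
- **Control.** $\Upsilon g\in V^0$ is the final state of the solution with inflow $g$ and zero initial state.

### 1.2 Previous results

Acosta [1] assumes
$$
s\,e^{a+s}<e^{-1}\tag{A}
$$
and states the following for a sufficiently large time $\tau$.

- **Theorem 2.7:** $\Lambda u_0$ determines $u_0\in V^1_-$, with a stability estimate for $\|u_0\|_{V^1}$.
- **Theorem 2.8:** $\|u_0\|\le C\|\Lambda u_0\|$ for all $u_0\in V^0$.
- **Theorem 2.10:** $\Upsilon$ is onto, with a bound on the minimum-norm control.
- **Theorem 5.1 and the remarks after it:** $u_0$ is given by a time-reversal Neumann series, in $V^1$ and in $V^0$.

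His proof establishes exponential decay of a forward and a reversed semigroup. It solves two stationary problems by Poincaré inequalities and Babuška's theorem, and lifts boundary data through a trace theorem. It then follows the time-reversal scheme of Stefanov and Uhlmann [10]. Controllability comes from an adjoint computation and the closed range theorem.

The other approach I know of uses Carleman estimates. Klibanov and Pamyatnykh [7] proved Lipschitz stability from lateral data, and Klibanov and Yamamoto [8] gave the first proof of exact controllability. This approach needs no smallness and allows time-dependent coefficients, but [8] assumes more regular coefficients (see [2, §2.1]). It does not give the Neumann series.

### 1.3 The theorem

**Theorem 1.** Assume $\rho:=s\,e^{a+2s}<1$. Let $\tau$ be any positive integer, for instance $\tau=1$, and put $C=e^{m\tau}/(1-\rho^\tau)$.

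**(a) Reconstruction.** The operator $Q=I-G\Lambda$ on $V^0$ satisfies $\|Q\|\le\rho^\tau$. For every $u_0\in V^0$, with $h=\Lambda u_0$,
$$
u_0=\sum_{j\ge0}Q^jGh,\qquad \|u_0\|\le C\|h\|.
$$

**(b) Control.** Every $v_\star\in V^0$ equals $\Upsilon g$ for some $g\in Y_-$. The set of these controls is $g_{\min}+\ker\Upsilon$ for a unique $g_{\min}\perp\ker\Upsilon$. This control has minimum norm, and $\|g_{\min}\|\le C\|v_\star\|$.

**(c) Regular data.** Put $M=1+(1+m)/(1-s)$. The operator $A=-\theta\cdot\nabla-L:V^1_-\to V^0$ is invertible. If $u_0\in V^1_-$, then $h=\Lambda u_0$ belongs to $H^1(0,\tau;\mathbb T_+)$ and
$$
M^{-1}\|\partial_th\|\le\|u_0\|_{V^1}\le MC\|\partial_th\|.
$$
Let $G_1=A^{-1}G\partial_t$ and $Q_1=I-G_1\Lambda$. Then $\|Q_1^j\|_{V^1_-\to V^1_-}\le M^2\rho^{j\tau}$ for all $j\ge0$. In particular $Q_1$ is a contraction for large $\tau$. For every positive integer $\tau$,
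$$
u_0=\sum_{j\ge0}Q_1^jG_1h\quad\text{with convergence in }V^1 .
$$

Condition (A) implies $s<1$ and then $\rho<e^{s-1}<1$. Parts (a) and (b) therefore contain Theorems 2.8 and 2.10 of [1], the uniqueness assertion of Theorem 2.7, and the $V^0$ form of Theorem 5.1.

The estimate printed in Theorem 2.7 is
$$
\|u_0\|_{V^1}\le \mathrm{const}\cdot\|\Lambda u_0\|_{C([0,\tau];\mathbb T_+)}.\tag{$*$}
$$
It lacks a time derivative on the right, and **it is false for every medium and every $\tau$** (Proposition 2). Part (c) is the corrected form of this estimate and of Theorem 5.1, from which it was deduced. The bound in (c) is two-sided, so its data norm cannot be weakened. Acosta also uses an $H^1$ norm in time in the later paper [2].

### 1.4 What is new

The main contribution is the proof. Parts (a) and (b) are proved in Section 2, whose only input beyond basic analysis is the bounded perturbation theorem. It uses no decay estimate for the reversed problem, stationary problem, lifting of boundary data, Carleman estimate or observability–controllability duality. Part (c) follows by differentiating in time.

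The proof also improves on [1] by giving a weaker hypothesis, explicit constants and the time $\tau=T$.

The underlying devices are classical. Embedding the boundary problem in a whole-space evolution is standard in transport scattering theory [3, 5]. Combining such an extension with local decay and a Neumann series is Russell's method for controlling waves [9]. The observation here is that one crossing time already gives enough local decay to beat the crudest bound on the backward evolution.

## 2. Proof of (a) and (b)

### Step 1. In the whole space the evolution is invertible

Let $\mathcal H=L^2(\mathbb R^n\times\mathbb S)$. Let $P$ be multiplication by the indicator of $\Omega$, and let $P^\perp=I-P$. Identify $V^0$ with $P\mathcal H$, and extend the coefficients by zero outside $\Omega$.

By Cauchy–Schwarz, $|Kf|^2\le K(|f|^2)$. Integrating in $\theta$ shows that $K$ has norm at most $1$ on $L^2(\mathbb S)$ for almost every $x$. Hence
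$$
\langle Lf,f\rangle\ge0,\qquad\|L\|\le m.\tag{1}
$$

The operator $-\theta\cdot\nabla$ generates the unitary group of translations $f\mapsto f(x-t\theta,\theta)$. A bounded perturbation of the generator of a $C_0$-group again generates a $C_0$-group, and the two groups are related by Duhamel's formula [6, §III.1]. Let $W(t)$, $t\in\mathbb R$, be the group generated by $-\theta\cdot\nabla-L$. For $u(t)=W(t)f$, Duhamel's formula reads
$$
u(t,z+t\theta,\theta)=f(z,\theta)-\int_0^t(Lu)(r,z+r\theta,\theta)\,dr.\tag{2}
$$
For $f$ in the domain of the generator, $\frac d{dt}\|u\|^2=-2\langle Lu,u\rangle$, which lies between $-2m\|u\|^2$ and $0$. By density,
$$
\|W(t)\|\le1,\qquad\|W(-t)\|\le e^{mt}\qquad(t\ge0).\tag{3}
$$
From now on write $W=W(\tau)$.

### Step 2. Boundary data are exterior states

Since $\Omega$ is convex, a ray lies in $\Omega$ during at most one time interval. By (2), $W(t)f$ is constant along the ray before and after this interval. Its value on entry is therefore its value at time $0$, and its value on exit is its value at time $\tau$.

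To record this, define on $(0,\tau)\times\Gamma_\mp$ the maps
$$
J_-(t,y,\theta)=(y-t\theta,\theta),\qquad J_+(t,y,\theta)=(y+(\tau-t)\theta,\theta),
$$
respectively. By convexity they are injective and take values outside $\Omega\times\mathbb S$. Their Jacobian is $|\nu\cdot\theta|$. Put $E_\pm h=h\circ J_\pm^{-1}$ on the image of $J_\pm$, and $E_\pm h=0$ elsewhere. Then $E_\pm:Y_\pm\to P^\perp\mathcal H$ is an isometry, and $E_\pm^*f=f\circ J_\pm$. We have shown:

> For $f\in\mathcal H$, the function $PW(t)f$ is the solution with initial state $Pf$, final state $PWf$, inflow $E_-^*f$ and outflow $E_+^*Wf$.

Apply this to $u_0\in V^0$, to $W^{-1}E_+h$, and to $P^\perp f$. This gives $\Lambda=E_+^*WP$ and
$$
E_+\Lambda=P^\perp WP,\qquad G=PW^{-1}E_+,\qquad \Upsilon E_-^*=PWP^\perp.\tag{4}
$$
The first identity in (4) also uses the fact that $P^\perp Wu_0$ vanishes almost everywhere off the image of $J_+$. This holds because, by (2), a ray that does not meet $\Omega$ during $[0,\tau]$ carries the value zero.

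Finally, $S(t)=PW(t)P$ solves the problem with zero inflow. By uniqueness it is a semigroup on $V^0$.

### Step 3. Only scattered particles remain after one crossing time

Let $u_0\in V^0$, $u(t)=W(t)u_0$ and $x\in\Omega$. Since $\Omega$ is open and has diameter $1$, the point $x-\theta$ is outside $\Omega$. So along the ray that reaches $(x,\theta)$ at time $1$, the function $u$ starts from $0$ and satisfies
$$
u'+(\mu_a+\mu_s)u=\mu_sKu .
$$
As $\mu_a+\mu_s\ge0$, it follows that almost everywhere in $\Omega\times\mathbb S$,
$$
|u(1,x,\theta)|\le\int_0^1|\mu_sKu|\bigl(r,x-(1-r)\theta,\theta\bigr)\,dr .
$$
Take $L^2$ norms. Minkowski's inequality and (3) give
$$
\|Pu(1)\|\le s\int_0^1\|u(r)\|\,dr\le s\|u_0\|.
$$
Therefore
$$
\|S(1)\|\le s,\qquad \|PWP\|=\|S(1)^\tau\|\le s^\tau.\tag{5}
$$

### Step 4. Two Neumann series

Put $F=E_-^*W^{-1}P:V^0\to Y_-$. By (4) and $P^\perp=I-P$, the following identities hold on $V^0$:
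$$
\begin{aligned}
G\Lambda&=PW^{-1}P^\perp WP=I-Q, &\qquad Q&=PW^{-1}(PWP),\\
\Upsilon F&=PWP^\perp W^{-1}P=I-\widetilde Q, &\qquad \widetilde Q&=(PWP)W^{-1}P .
\end{aligned}
$$
By (3) and (5), both $Q$ and $\widetilde Q$ have norm at most $e^{m\tau}s^\tau=\rho^\tau<1$. Both $G$ and $F$ have norm at most $e^{m\tau}$. Hence
$$
\sum_{j\ge0}Q^jG\ \text{ is a left inverse of }\Lambda,
\qquad
F\sum_{j\ge0}\widetilde Q^j\ \text{ is a right inverse of }\Upsilon,
$$
and each has norm at most $C$.

The left inverse proves (a). The right inverse gives a control of norm at most $C\|v_\star\|$, and its orthogonal projection onto $(\ker\Upsilon)^\perp$ is $g_{\min}$. This proves (b). ∎

**Remark (the time is optimal).** Let $\mu_s=0$ and $\tau<1$. The set of $(x,\theta)$ for which $x$ and $x+\tau\theta$ both lie in $\Omega$ is open and nonempty. Initial states supported there produce no outflow before time $\tau$. Every $\Upsilon g$ vanishes at the corresponding points $(x+\tau\theta,\theta)$. So uniqueness and controllability both fail.

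## 3. Regular data

Here we also use the classical description of strong solutions [4, Ch. XXI, §2]. The generator of $S(t)$ is $A=-\theta\cdot\nabla-L$ with domain $V^1_-$. For $u_0\in V^1_-$, the outflow is the continuous function $t\mapsto\gamma_+S(t)u_0\in\mathbb T_+$. These facts concern only the forward problem and require no smallness.

### Proof of (c)

By (3) and (5), $\|S(t)\|\le s^{\lfloor t\rfloor}$. Thus $A^{-1}=-\int_0^\infty S(t)\,dt$ exists and has norm at most $1/(1-s)$ on $V^0$.

For $v\in V^1_-$, the divergence theorem gives $2\langle\theta\cdot\nabla v,v\rangle=\|\gamma_+v\|^2$. Hence
$$
\|v\|_{V^1}=\|v+\theta\cdot\nabla v\|=\|(I-L)v-Av\|\le M\|Av\| .
$$
Also $\|Av\|\le(1+m)\|v\|_{V^1}$. Together these give
$$
M^{-1}\|Av\|\le\|v\|_{V^1}\le M\|Av\|.\tag{6}
$$

Let $u_0\in V^1_-$, and let $h$ be its outflow, defined for all positive times. Since $\|\Lambda\|\le1$, as $\varepsilon\downarrow0$ we have
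$$
\frac{h(\cdot+\varepsilon)-h}{\varepsilon}
=\Lambda\,\frac{S(\varepsilon)u_0-u_0}{\varepsilon}\longrightarrow\Lambda Au_0\quad\text{in }Y_+ .
$$
So $h\in H^1(0,\tau;\mathbb T_+)$ and $\partial_th=\Lambda Au_0$.

Applying (a) to $Au_0$ gives $\|\partial_th\|\le\|Au_0\|\le C\|\partial_th\|$. With (6), this is the two-sided estimate. Moreover
$$
Q_1=I-A^{-1}G\Lambda A=A^{-1}QA ,
$$
so (6) gives $\|Q_1^j\|_{V^1_-\to V^1_-}\le M^2\rho^{j\tau}$. The series follows from $(I-Q_1)u_0=G_1h$. ∎

### Why the printed statement needs correction

**Proposition 2.** For every medium as in §1.1 and every $\tau>0$, there is no constant for which $(*)$ holds on $V^1_-$.

*Proof.* Fix $0\ne\chi\in C_c^\infty(\Omega)$ with $|\chi|\le1$, and let $u_k=\chi(x)\sin(kx_1)\in V^1_-$. Then
$$
\|u_k\|_{V^1}\ge k\,\|\theta_1\chi\cos(kx_1)\|-\|\theta\cdot\nabla\chi\|\longrightarrow\infty .
$$
The operator $L$ has norm at most $m$ on $L^\infty$ as well, so iterating (2) gives $|Wu_k|\le e^{m\tau}$ almost everywhere. Hence $|\Lambda u_k|=|(Wu_k)\circ J_+|\le e^{m\tau}$ almost everywhere. Since $\Gamma_+$ has finite measure and each $\Lambda u_k$ is continuous in time, the sequence $\Lambda u_k$ is bounded in $C([0,\tau];\mathbb T_+)$. ∎

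**Relation to Theorem 5.1 of [1].** The operator used there solves the equation backward, with outflow $h$, from a stationary final state. It is asserted to be bounded from $C([0,\tau];\mathbb T_+)$ to $V^1$, and this assertion leads to $(*)$.

For $h\in H^1$, the time derivative of that backward solution has final state $0$ and outflow $\partial_th$. The output $z$ of the operator therefore satisfies
$$
-(\theta\cdot\nabla+L)z=G\partial_th .
$$
Theorem 5.1 needs $z\in V^1_-$ in order to iterate, although the construction prescribes the outflow trace of $z$ rather than its inflow trace. Whenever $z$ does lie in $V^1_-$, the displayed equation says $z=G_1h$. Thus (c) is Theorem 5.1 with the required boundary condition built in.

## 4. Complement: arbitrary scattering

Theorem 1 is now proved, and nothing above depends on this section. We show that Steps 1 and 2, which hold for every $\tau>0$, also give a short proof of stability and controllability without smallness. This type of result and the quadratic weight come from the Carleman approach [7, 8]. Here an integration along rays replaces the Carleman estimate, and the coefficients need only satisfy the assumptions of §1.1.

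**Theorem 3.** Let $a$ and $s$ be arbitrary, let $\Omega\subset\{|x|\le R\}$, and let $\tau>2R$. Then the estimate $\|u_0\|\le C\|\Lambda u_0\|$ and assertion (b) hold with some constant $C=C(m,R,\tau)$.

*Proof.* Choose $\beta<1$ with $\delta:=\beta\tau^2/4-R^2>0$. For $u_0\in V^0$ and $\lambda>0$, put
$$
\varphi=|x|^2-\beta(t-\tau/2)^2,\qquad u(t)=W(t)u_0,\qquad w=e^{\lambda\varphi}u .
$$
By (2), $u(t)$ vanishes for $|x|>R+t$. So $N=\sup_{0\le t\le\tau}\|w(t)\|$ is finite.

Along a ray, $\varphi$ is a quadratic polynomial in time with leading coefficient $1-\beta$. Given $t$, we therefore have $\varphi(r)-\varphi(t)\ge(1-\beta)(r-t)^2$ for all $r$ on at least one side of $t$. Integrate $u'=-Lu$ from $t$ to the endpoint of $[0,\tau]$ on that side. Since $L$ commutes with $e^{\lambda\varphi}$, we obtain, along the ray,
$$
|w(t)|\le|w(0)|+|w(\tau)|+\int_0^\tau e^{-\lambda(1-\beta)(r-t)^2}|Lw(r)|\,dr .
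$$
Taking $L^2$ norms over all rays gives
$$
N\le\|w(0)\|+\|w(\tau)\|+m\sqrt{\frac{\pi}{\lambda(1-\beta)}}\;N .
$$
For large $\lambda$, this yields $N\le2\|w(0)\|+2\|w(\tau)\|$.

Now $\varphi\ge0$ at $t=\tau/2$, while $\varphi\le-\delta$ on $\Omega$ at $t=0$ and $t=\tau$. With (3), we get
$$
e^{-m\tau/2}\|u_0\|\le N\le4e^{-\lambda\delta}\|u_0\|+2e^{\lambda(R+\tau)^2}\|P^\perp Wu_0\| .
$$
Fix $\lambda$ large enough to absorb the first term on the right. By (4), $\|u_0\|\le C\|P^\perp Wu_0\|=C\|\Lambda u_0\|$.

The adjoint group is generated by $\theta\cdot\nabla-L^*$. The operator $L^*$ acts pointwise in $x$, vanishes outside $\Omega$ and satisfies (1). The same argument, with the rays reversed, gives $\|v\|\le C\|P^\perp W^*v\|$ for $v\in V^0$. Hence $PWP^\perp=\Upsilon E_-^*$ maps onto $V^0$ and has a right inverse of norm at most $C$. Assertion (b) follows as in Step 4. ∎
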